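# Back-Reaction of Long Wavelength Cosmological Perturbations to All Orders in Their Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenberger and Lam argued, at second order in perturbation theory, that super-Hubble fluctuations lower the effective cosmological constant and induce a positive spatial curvature, by amounts which grow with the duration of inflation. We solve the local problem to all orders in the amplitude and to leading order in gradients. The energy density serves as the clock, and each observer's own Hubble radius as the cutoff. For a scale-invariant Gaussian spectrum we find the volume-averaged shift of the cosmological constant in closed form. It is negative, but it saturates. We also obtain the limiting distribution of the induced curvature, an optimal lower bound on the shift in each realization, and duration-independent bounds on all moments in stochastic slow-roll inflation, including eternal inflation. In particular, the observed flatness of space does not limit inflation to a billion e-folds, as the best previous calculation had suggested.

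## I. Introduction

The vacuum energy expected from quantum field theory exceeds the observed dark energy density by many orders of magnitude [1]. One proposed remedy is that a large cosmological constant is screened by the long wavelength fluctuations which it produces, either gravitons [2] or scalar perturbations [3]. It has been conjectured that the remnant then tracks the matter density [4], and this idea has recently been compared with data on evolving dark energy [5].

Brandenberger and Lam [6] described the scalar effect using the equations of homogeneous cosmology. They found a negative correction to the cosmological constant whose magnitude grows linearly during inflation. They also found a positive spatial curvature, which they regarded as a possible obstacle to the scenario. Their calculation is of second order and refers to the background time coordinate.

The most complete calculation of the induced curvature known to us is that of Blachier, Auclair, Ringeval and Vennin [7]. It is non-perturbative in the amplitude of a Gaussian field, and gives moments which grow exponentially with the number of e-folds. However, it separates long from short modes at a fixed comoving wavenumber. As its authors point out, the dividing scale should itself depend on the long modes. They leave this dependence, and the non-Gaussian case, unresolved.

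Here we treat both, and the conclusion changes. Let $\sigma$ be the ratio of the physical cutoff wavenumber to the Hubble rate $H$, and let $k_i$ be the comoving infrared cutoff. For a Gaussian spectrum of constant amplitude $P<1/6$ and a sharp window, the volume-averaged shift is

$$
\langle\delta\Lambda\rangle_{\rm vol}=-\frac{\sigma^2H^2}{4}(1-q)(3-q)\left[1-\Big(\frac{k_i}{\sigma aH}\Big)^{\theta}\right],\qquad q=\sqrt{1-2P},\quad \theta=\frac{4}{q+\sqrt{1-6P}} . \tag{1.1}
$$

The sign is that of [6], but the growth stops after about one e-fold. We also show that $\delta\Lambda>-\sigma^2H^2$ for every configuration of the curvature perturbation, whatever its statistics. Finally, for slow-roll inflation with one or several fields, we bound all moments of the induced curvature independently of how and when inflation began.

The physical reason is that a mode whose wavelength is $v$ e-folds beyond the cutoff contributes to the curvature with weight $e^{-2v}$. The difficulty is that the position of the cutoff is random, is correlated with the curvature, and has a variance which grows without bound.

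## II. Back-Reaction and Induced Curvature: A Brief Review

In terms of the longitudinal gauge potential $\phi$, the result of [6] is

$$
\delta\Lambda=-12\,(\ddot a/a)_0\,\langle\phi^2\rangle , \tag{2.1}
$$

together with a curvature term also proportional to $\langle\phi^2\rangle$. For adiabatic perturbations, such terms without gradients disappear when time is read from the matter itself [8]. They can survive if a second field is the clock [9]. That case was studied beyond perturbation theory in [10], with an acknowledged residual gauge dependence. What remains for adiabatic modes is a local spatial curvature [11], which in linear theory is of order $10^{-5}$ today [12].

To state this precisely, consider slices of uniform energy density $\rho$. At leading order in gradients, and without tensor modes, their metric is $a^2e^{2\zeta(\mathbf x)}d\mathbf x^2$, where $\zeta$ is conserved and need not be small [13]. The Hamiltonian constraint gives the local expansion rate as

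$$
H_{\rm loc}^2=H^2-\tfrac16\,{}^{(3)}\!R+\tfrac16\Sigma_{ij}\Sigma^{ij},\qquad H^2\equiv\frac{8\pi G\rho+\Lambda}{3}. \tag{2.2}
$$

Once decaying modes are dropped, the square of the shear $\Sigma_{ij}$ is of fourth order in gradients. If $\xi$ is the long wavelength part of $\zeta$, then to second order in gradients

$$
H_{\rm loc}^2=H^2(1+\Omega),\qquad \Omega=\frac{2\nabla^2\xi+|\nabla\xi|^2}{3a^2H^2e^{2\xi}},\qquad \delta\Lambda\equiv3H^2\Omega . \tag{2.3}
$$

Here $\Omega$ is the curvature density parameter, which is negative for positive curvature. The quantity $\delta\Lambda$ is the shift inferred by an observer who compares $H_{\rm loc}$ with $\rho$ using the flat Friedmann equation. With this clock the two effects of [6] are therefore a single effect. The contribution of a fixed set of modes to $\delta\Lambda$ redshifts as $a^{-2}$, but inflation keeps supplying new modes. Below, "exact" always means exact in the amplitude within (2.3).

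With the comoving cutoff $k<\sigma aH$ and $N$ e-folds of scale-invariant modes, Ref. [7] finds

$$
\langle\Omega\rangle\simeq\tfrac56\sigma^2P\,e^{2PN},\qquad \langle\Omega^2\rangle\simeq\tfrac19\sigma^4P\,e^{8PN}. \tag{2.4}
$$

From the observational limit $|\Omega|<3\times10^{-3}$ it infers $N<7\times10^8$, cautioning that the choice of cutoff may affect this bound.

Several of the ideas we use are known. Physical coordinates remove infrared logarithms in perturbation theory [14]. A sharply filtered Gaussian field is a random walk in the filter scale [15]. A physical cutoff leads to a first-passage problem for this walk. This has been used for the volume of the reheating surface [16] and in Liouville gravity [17], and Cotler, Ivo and Maldacena [18] have connected the two. Coarse-graining at a physical scale [19], Langevin equations with gradient terms [20] and time reversal [21] have all appeared in stochastic inflation. Our contribution is to determine the curvature at the first-passage scale.

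## III. Local Model with a Physical Cutoff

Assume that $\zeta$ has no modes below $k_i$, and write $k_s=k_ie^s$. Let $\xi_s$ be the field obtained by multiplying the Fourier modes of $\zeta$ by a window $W(k/k_s)$. Unless stated otherwise, $W$ is the sharp window of [7], equal to one for $k<k_s$ and zero otherwise.

At the observer's position $\mathbf x$, the physical wavenumber corresponding to $k_s$ is $k_se^{-\xi_s}/a$. We add modes until it first reaches $\sigma H$. This happens at $s=\tau$, where

$$
X_s=s-\xi_s(\mathbf x),\qquad \ell=\ln\frac{\sigma aH}{k_i}>0,\qquad \tau=\inf\{s:X_s=\ell\}. \tag{3.1}
$$

Thus $\ell$ counts the e-folds of super-Hubble modes. The prescription is invariant under the change of coordinates $\mathbf x\to\lambda\mathbf x$, $\zeta\to\zeta-\ln\lambda$. The comoving cutoff is not. Where $\xi$ is very negative it retains modes which are well inside the local Hubble radius, and such regions produce the exponentials in (2.4).

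Each observer smooths the surrounding patch with the single scale $k_\tau$, so spatial derivatives are taken at fixed $s$. Since $aHe^{\xi_\tau}=k_\tau/\sigma$, Eq. (2.3) becomes

$$
\Omega=\frac{\sigma^2}{3}\left(|Q_\tau|^2-2A_\tau\right),\qquad A_s=-\frac{\nabla^2\xi_s}{k_s^2},\quad Q_s=\frac{\nabla\xi_s}{k_s}. \tag{3.2}
$$

Our first result uses no statistics. We assume only that $\xi_s(\mathbf x)$ is continuous in $s$ and that $\tau$ is finite. Consider the windows

$$
W_\alpha(u)=(1-u^2/\alpha)^{\alpha-1}\quad(u^2<\alpha),\qquad W_\alpha(u)=0\quad(u^2\ge\alpha),
$$

with $\alpha\geq1$. They interpolate between the sharp window at $\alpha=1$ and the Gaussian $e^{-u^2}$. For $z=u^2/\alpha<1$, the substitution $t=e^{-2v}$ gives

$$
2\alpha\int_0^\infty e^{-2\alpha v}W_\alpha(ue^v)\,dv=\alpha\int_z^1(t-z)^{\alpha-1}dt=(1-z)^\alpha .
$$

It follows that, for all $u$,

$$
u^2W_\alpha(u)=2\alpha^2\int_0^\infty e^{-2\alpha v}\left[W_\alpha(u)-W_\alpha(ue^v)\right]dv .
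$$

Applying both sides to $\zeta$, we obtain $A_s=2\alpha^2\int_0^\infty e^{-2\alpha v}(\xi_s-\xi_{s-v})\,dv$.

Now define $R_v=\ell-X_{\tau-v}$, so that $\xi_\tau-\xi_{\tau-v}=v-R_v$. Equation (3.2) takes the form

$$
\Omega=\frac{\sigma^2}{3}\left[-1+4\alpha^2\int_0^\infty e^{-2\alpha v}R_v\,dv+|Q_\tau|^2\right]. \tag{3.3}
$$

By the definition of $\tau$, $R_v>0$ for all $v>0$. Hence

$$
\boxed{\ \Omega>-\sigma^2/3,\qquad \delta\Lambda>-\sigma^2H^2\ } \tag{3.4}
$$

for any amplitude and any $\ell$. For the Gaussian window one has $\partial_s\xi_s=2A_s$, and $\partial_sX_s\ge0$ at $\tau$ gives the same bound with equality allowed.

The constant in (3.4) is optimal. For the sharp window, any smooth history $\xi_s(\mathbf x)$ is realized, with $Q_s=0$, by the spherical profile $\zeta(r)=\int d\xi_s\,\sin(k_sr)/(k_sr)$. Let $X_s$ increase monotonically and spend its last $1/\epsilon$ e-folds within $\epsilon$ of $\ell$. The integral in (3.3) then tends to zero with $\epsilon$.

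When $\Lambda$ dominates, the infrared modes can therefore cancel at most a fraction $\sigma^2/3$ of it. This does not forbid gravitational collapse. It says that stronger positive curvature must come from modes on the short side of the local cutoff.

## IV. Exact Solution for a Scale-Invariant Spectrum

Let $\zeta$ now be Gaussian, with constant dimensionless spectrum $P$ for $k>k_i$. Different shells in $k$ are independent. Within a shell, the field and its gradient at $\mathbf x$ are uncorrelated, and the Laplacian acts as $-k^2$. Therefore $\xi_s=\sqrt P\,B_s$ and

$$
dA=-2A\,ds+d\xi,\qquad dQ=-Q\,ds+\sqrt{P/3}\;d\tilde B, \tag{4.1}
$$

with $A_0=0$ and $Q_0=0$. Here $B$ and $\tilde B$ are independent standard Brownian motions in one and three dimensions.

We weight the ensemble by $e^{w\xi_\tau}$ and denote the normalized average by $\langle\cdot\rangle_w$. The comoving average has $w=0$, and the volume average has $w=3$. Assume $2wP<1$. For $w=3$ this is the known threshold of eternal inflation, beyond which the mean volume diverges [16, 18].

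Since $\xi_\tau=\tau-\ell$, the weight is proportional to $e^{w\tau}$. By Girsanov's formula, changing the drift of $X$ from $1$ to $\mu>0$ multiplies the probability of a path stopped at $\tau$ by

$$
\exp\left[(\mu-1)\ell/P+(1-\mu^2)\tau/(2P)\right].
$$

The weighting thus amounts to giving $X$ the drift $\mu=\sqrt{1-2wP}$. The generator of $(X,A,Q)$ is then

$$
\mathcal L=\mu\,\partial_X+(1-\mu-2A)\,\partial_A+\frac P2(\partial_X-\partial_A)^2-Q\cdot\partial_Q+\frac P6\,\partial_Q^2 . \tag{4.2}
$$

For each integer $n\ge0$ define

$$
\nu_n=\sqrt{\mu^2+4nP},\qquad \theta_n=\frac{\nu_n-\mu}{P},\qquad c_n=\frac{1-\nu_n}{2}.
$$

These satisfy $\mu\theta_n+P\theta_n^2/2=2n$. For any function $\Phi(A,Q)$ we therefore have

$$
e^{-\theta_nX}\mathcal L\big(e^{\theta_nX}\Phi\big)=\Big[2n-2(A-c_n)\partial_A+\frac P2\partial_A^2-Q\cdot\partial_Q+\frac P6\partial_Q^2\Big]\Phi . \tag{4.3}
$$

The derivative terms are two Ornstein-Uhlenbeck operators. In terms of Hermite and Laguerre polynomials, their sum has the eigenfunctions

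$$
\Phi_{jm}=\mathrm{He}_j\!\left(\frac{2(A-c_n)}{\sqrt P}\right)L_m^{(1/2)}\!\left(\frac{3|Q|^2}{P}\right),
$$

with eigenvalues $-2(j+m)$. For $j+m=n$, the process $e^{\theta_n(X_s-\ell)}\Phi_{jm}$ is thus a local martingale.

Up to time $\tau$ the exponential is at most one. Integration by parts in (4.1) bounds $|A|$ and $|Q|$ by constant multiples of the running maxima of $|\xi|$ and $|\tilde B|$. These maxima have finite moments of all orders at $\tau$, because $\tau$ does when $\mu>0$. Optional stopping therefore applies and gives

$$
\big\langle\Phi_{jm}(A_\tau,Q_\tau)\big\rangle_w=e^{-\theta_n\ell}\,\Phi_{jm}(0,0),\qquad n=j+m. \tag{4.4}
$$

The leading term of $\Phi_{jm}$ is proportional to $A^j|Q|^{2m}$. Hence (4.4) is a triangular system which determines every moment of $\Omega$ at every $\ell$.

The two equations with $n=1$ read

$$
\langle A_\tau\rangle_w=c_1\big(1-e^{-\theta_1\ell}\big),\qquad \langle|Q_\tau|^2\rangle_w=\frac P2\big(1-e^{-\theta_1\ell}\big).
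$$

Inserting them in (3.2), we find

$$
\boxed{\ \langle\Omega\rangle_w=\frac{\sigma^2}{3}\left[\sqrt{1+(4-2w)P}-1+\frac P2\right]\big(1-e^{-\theta_1\ell}\big).\ } \tag{4.5}
$$

For $w=3$ we have $\nu_1=q$ and $P=(1-q^2)/2$. The square bracket equals $-(1-q)(3-q)/4$, which proves (1.1).

The volume-averaged curvature is thus positive, and $|\langle\delta\Lambda\rangle_{\rm vol}|/3H^2$ increases with $\ell$ to a finite limit. This limit is $\sigma^2P/6$ for small $P$. It stays below $0.034\,\sigma^2$ all the way to the threshold of eternal inflation. The comoving average has the opposite sign, and for small $P$ and large $\ell$ it reproduces the prefactor in (2.4) without the exponential.

The full distribution also converges as $\ell\to\infty$. We use the time-reversal theorem of Williams, in the form given by Rogers and Pitman [22]. Let $X$ be a Brownian motion from $0$ with drift $\mu>0$ and variance $P$ per unit time, and let $\tau$ be its first passage at $\ell$. The theorem states that $(\ell-X_{\tau-v})_{0\le v\le\tau}$ has the law of $|\sqrt P\,\mathbf b_v+\mu v\mathbf e|$ run until its last passage at $\ell$. Here $\mathbf b$ is a standard three-dimensional Brownian motion from the origin, and $\mathbf e$ is a unit vector.

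In this representation $\tau/\ell\to1/\mu$ almost surely. The range $v>\tau$, where $R_v=\ell+v-\tau$, contributes $e^{-2\tau}(2\ell+1)/4$ to the integral in (3.3), and this tends to zero. Given $X$, the components of $Q_\tau$ are independent Gaussians of variance $P(1-e^{-2\tau})/6$. Consequently $\Omega$ converges in distribution to

$$
\Omega_\infty=\frac{\sigma^2}{3}\left[-1+4\int_0^\infty e^{-2v}\,\big|\sqrt P\,\mathbf b_v+\mu v\mathbf e\big|\,dv+\frac P6\chi_3^2\right], \tag{4.6}
$$

where the chi-squared variable $\chi^2_3$ is independent of $\mathbf b$.

By (4.4) all moments are bounded in $\ell$, so they converge as well. The equation with $(j,m)=(2,0)$ gives $\langle(A_\tau-c_2)^2\rangle_w\to P/4$, and hence

$$
\mathrm{Var}\,\Omega_\infty=\frac{\sigma^4}{9}\left[P-(\nu_2-\nu_1)^2+\frac{P^2}{6}\right]. \tag{4.7}
$$

The coefficients in (4.5) and (4.7) belong to the sharp window. We now show that the absence of growth depends neither on this window nor on taking the first solution of the horizon condition. Take $w=0$ and $P\le1$, and let $W$ be any superposition of sharp windows,

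$$
W(u)=\int\mathbf 1_{u<e^v}\,\varrho(dv),\qquad \int\varrho(dv)=1,\qquad \int(|v|+e^{2v})\,|\varrho|(dv)<\infty .
$$

This class contains every $W_\alpha$ and the Gaussian. The smoothed variables $\xi^W_s$, $A^W_s$ and $Q^W_s$ are the $\varrho$-integrals of $\xi_{s+v}$, $e^{2v}A_{s+v}$ and $e^vQ_{s+v}$.

For integers $m\ge0$, let $O_m$ be the maximum of $|B_s-B_m|+|\tilde B_s-\tilde B_m|$ over the block $m\le s\le m+1$. Set $O_m=0$ for $m<0$. Integration by parts in (4.1) gives

$$
|A_s|+|Q_s|\le C\sqrt P\sum_{m\le s}e^{m-s}O_m .
$$

Therefore, for $n\le s\le n+1$, each of $|A^W_s|$, $|Q^W_s|$ and $|\xi^W_s-\xi_n|$ is at most $\sqrt P\,\Gamma_n$. Here $\Gamma_n=\sum_j\gamma_jO_{n+j}$, with summable coefficients $\gamma_j\geq 0$ which depend only on $W$.

If a solution of $s-\xi^W_s=\ell$ lies in $[n,n+1]$, then $|X_n-\ell|\le1+\Gamma_n$. The supremum $\Omega_{\max}$ of $|\Omega|$ over all solutions thus obeys

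$$
\Omega_{\max}^p\le2\sigma^{2p}P^{p/2}\sum_{n\in\mathbb Z}\frac{(1+\Gamma_n)^{2p+2}}{1+(X_n-\ell)^2}. \tag{4.8}
$$

By the Markov property, the mean number of visits of $(X_n)_{n\ge0}$ to any unit interval is at most $\sum_{n\ge0}\mathrm{Prob}(|X_n|\le1)$. This is bounded uniformly for $P\le1$. Since $X_n=n$ for $n<0$, we get $\sum_n\langle[1+(X_n-z)^2]^{-1}\rangle\le C$ for all $z$.

Now fix $j$. If $j\ge0$, block $n+j$ is independent of $X_n$. If $j<0\le n+j$, then $X_n$ is the increment over that block plus an independent copy of $X_{n-1}$. The blocks are identically distributed, so in both cases

$$
\sum_n\left\langle\frac{O_{n+j}^{\,2p+2}}{1+(X_n-\ell)^2}\right\rangle\le C\,\big\langle O_0^{\,2p+2}\big\rangle .
$$

Minkowski's inequality for the sum over $j$ in (4.8) then yields, for every $p\ge1$,

$$
\big\langle\Omega_{\max}^p\big\rangle^{1/p}\le C_{p,W}\,\sigma^2\sqrt P , \tag{4.9}
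$$

with a constant independent of $\ell$.

## V. Non-Gaussian Fluctuations and Eternal Inflation

Over a very long period of inflation, $\zeta$ is neither scale-invariant nor Gaussian. We describe this regime by the slow-roll Langevin equation of stochastic inflation [23], with $s$ as the number of e-folds:

$$
dy_s(\mathbf x)=\beta\big(y_s(\mathbf x)\big)\,ds+d\hat\zeta_s(\mathbf x),\qquad y\in\mathbb R^d . \tag{5.1}
$$

The initial value $y_0$ is homogeneous. The $d$ components of $\hat\zeta_s$ are independent copies of the sharply filtered field of Section IV with $P=1$. For one inflaton $\varphi$, the variable $y=\int2\pi\,d\varphi/H$ puts the equation in this form for any potential. For several fields, (5.1) assumes that $H$ is constant in the noise, as it is when $\Lambda$ dominates.

We take $\beta$ to be twice continuously differentiable and bounded, although its bound will not enter. We impose the slow-roll conditions

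$$
|\beta'u|\le\tfrac14|u|,\qquad|\beta''(u,u)|\le|u|^2\qquad(u\in\mathbb R^d). \tag{5.2}
$$

For constant $H$ these read $|V''|\le3H^2/4$ and $|V'''|\le6\pi H$. There is no lower bound on $|\beta|$, so diffusion may dominate the drift.

In the stochastic $\delta N$ formalism [19, 24], the coarse-grained perturbation is $\xi_s=s-X(y_s)$. Here $X(y)=\mathcal N(y_0)-\mathcal N(y)$, and $\mathcal N$ is the mean number of e-folds remaining until the observer's slice. It satisfies $LX=1$, where $L=\beta\cdot\partial_y+\frac12\partial_y^2$. The cutoff (3.1) is the first arrival of $y$ at the surface $X=\ell$. On this surface suppose that

$$
|X'|^2\le P_*,\qquad|X''(u,u)|\le F_*|u|^2 .
$$

Thus $P_*$ bounds the power on the observer's Hubble scale, and $F_*$ measures the local non-Gaussianity there.

Fix an even integer $p\ge2$. We treat two cases, and define a number $M$ in each.

(a) There is one field, and $\tau$ is its first arrival at a value $y_*>y_0$ with $\beta(y_*)>0$. Hilltops and local minima along the way are allowed. Here $M=1$.

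(b) There are $d$ fields, and $|X'|^2\le\bar P$ in the region $X<\ell$, where $\bar P$ may be large. Here $M=1+\sqrt{p\bar P/2}$.

We use the unweighted ensemble, and $\|\cdot\|_p$ denotes the $L^p$ norm conditional on $\tau<\infty$.

Define $U_i=\partial_iy/k_s$ and $D=\nabla^2y/k_s^2$. Differentiating (5.1) in space gives the closed system

$$
\begin{aligned}
dy&=\beta\,ds+dB,\\
dU_i&=-(1-\beta')U_i\,ds+d\tilde B_i/\sqrt3,\\
dD&=\Big[-(2-\beta')D+\sum_i\beta''(U_i,U_i)\Big]ds-dB ,
\end{aligned} \tag{5.3}
$$

where $B$ and the three $\tilde B_i$ are independent $d$-dimensional Brownian motions. The chain rule in (3.2) gives

$$
|\Omega|\le\sigma^2\left[\tfrac23\sqrt{P_*}\,|D_\tau|+\tfrac13(P_*+2F_*)\,|U_\tau|^2\right]. \tag{5.4}
$$

The path $B$ determines both $y$ and $\tau$. Given $B$, the $3d$ components of $U_s$ are centered Gaussians. By (5.2), their covariance matrix is at most $\frac13\int_0^\infty e^{-3v/2}dv=\frac29$ times the identity. The $p$-th moment of $\chi^2_{3d}$ is $\prod_{j<p}(3d+2j)\le(p+3d)^p$. Hence the $L^p$ norm of $|U_s|^2$ given $B$ is at most $\frac29(p+3d)$, for every $s$.

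Write $D=-Z+Y$, where

$$
dZ=-(2-\beta')Z\,ds+dB,\qquad Z_0=0.
$$

Then $|Y_s|\le\int_0^se^{-7(s-u)/4}|U_u|^2du$. Conditioning on $B$ and using Minkowski's inequality, we obtain

$$
\big\||U_\tau|^2\big\|_p\le\tfrac29(p+3d),\qquad\|Y_\tau\|_p\le\tfrac8{63}(p+3d). \tag{5.5}
$$

It remains to control $Z_\tau$, which is driven by the same noise that fixes $\tau$. Let $f(y)$ be a positive function, equal to one on the final surface, with $Lf\le pf$. Set

$$
\vartheta=\partial_y\ln f,\qquad I[g]=p\left\langle\int_0^\tau f(y_s)\,g(y_s)\,ds\right\rangle .
$$

By Itô's formula and (5.2), the drift of $f|Z|^p$ is at most

$$
pf\left[-\tfrac34|Z|^p+|\vartheta||Z|^{p-1}+\tfrac12(p+d-2)|Z|^{p-2}\right].
$$

Let $z$ be the positive root of $\frac34z^2=|\vartheta|z+\frac12(p+d-2)$. The bracket is negative for $|Z|>z$, and at most $\frac34z^p$ otherwise. Moreover $z\le\frac43|\vartheta|+\sqrt{p+d}$. Localization, Fatou's lemma and Minkowski's inequality give

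$$
\big\langle|Z_\tau|^p\,\mathbf 1_{\tau<\infty}\big\rangle^{1/p}\le\tfrac43I[|\vartheta|^p]^{1/p}+\sqrt{p+d}\;I[1]^{1/p}. \tag{5.6}
$$

In each case we now construct an $f$ for which

$$
I[1]\le M\,\mathrm{Prob}(\tau<\infty),\qquad I[|\vartheta|^p]^{1/p}\le\tfrac52\sqrt p\;I[1]^{1/p}. \tag{5.7}
$$

In case (b), $LX=1$ implies $\langle\tau\rangle\le\ell$, so $\tau$ is finite. Take $f=e^{\lambda(X-\ell)}$, where $\lambda>0$ solves $\lambda+\lambda^2\bar P/2=p$. Then $\lambda f\le Lf\le pf$ and $|\vartheta|\le\lambda\sqrt{\bar P}\le\sqrt{2p}$. Since $f\le1$, Dynkin's formula gives $I[1]\le p/\lambda=1+\lambda\bar P/2\le M$. This proves (5.7).

In case (a), let $f(y)$ be the mean of $e^{-p\tau}$ for a path starting at $y$. This function is positive and increasing, and solves $Lf=pf$. It decays exponentially as $y\to-\infty$ because $\beta$ is bounded. The Markov property gives

$$
I[1]=\left\langle\mathbf 1_{\tau<\infty}\int_0^\tau p\,e^{-p(\tau-s)}ds\right\rangle\le\mathrm{Prob}(\tau<\infty),
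$$

however long the field is trapped on its way.

The function $\vartheta\ge0$ obeys $\vartheta'=2p-\vartheta^2-2\beta\vartheta$. Put $c^2=2p+\frac12$ and $\bar\vartheta=\sqrt{\beta^2+c^2}-\beta$. Then $\bar\vartheta^2+2\beta\bar\vartheta=c^2$ and $|\bar\vartheta'|\le\frac12$. The difference $\delta=\vartheta-\bar\vartheta$ therefore satisfies

$$
\delta'\le-\delta\left(\delta+2\sqrt{\beta^2+c^2}\right).
$$

If $\delta$ were positive somewhere, it would diverge at a finite smaller value of $y$, which is impossible. Hence $\vartheta\le\bar\vartheta$.

Let $y_1$ be the largest zero of $\beta$ below $y_*$, and put $r=\max(y_1-y,0)$. If there is no zero, put $r=0$. We have $\beta\ge0$ where $r=0$, and $|\beta|\le r/4$ where $r>0$. Thus $\vartheta\le c+r/2$ everywhere, and $\beta+\vartheta\le c+r/4$ where $r>0$. It follows that

$$
L(fr^p)\ge pf\left[\tfrac34r^p-c\,r^{p-1}\right].
$$

The function $fr^p$ is bounded and vanishes at $y_*$. It also tends to zero on paths which never reach $y_*$, since these run to $-\infty$.

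Let $I_t$ denote $I$ with the integral stopped at $\min(\tau,t)$. Dynkin's formula and Hölder's inequality show that, as $t\to\infty$,

$$
\tfrac34I_t[r^p]\le c\,I_t[r^p]^{1-1/p}I[1]^{1/p}+o(1).
$$

So $I[r^p]^{1/p}\le\frac43c\,I[1]^{1/p}$, and therefore $I[\vartheta^p]^{1/p}\le\frac53c\,I[1]^{1/p}$. Since $c\le\frac32\sqrt p$, this proves (5.7) in case (a).

Equations (5.6) and (5.7) give $\|Z_\tau\|_p\le\frac{13}3M^{1/p}\sqrt{p+d}$. Combining this with (5.4) and (5.5), we arrive at

$$
\boxed{\ \|\Omega\|_p\le\sigma^2\left[3M^{1/p}\sqrt{(p+d)P_*}+\frac{p+3d}{10}\left(\sqrt{P_*}+P_*+2F_*\right)\right].\ } \tag{5.8}
$$

Neither the duration of inflation nor the initial field value appears. For one field, the amplitude of the fluctuations on larger scales does not appear either. The order $\sigma^2\sqrt{P_*}$ cannot be improved, since the model of Section IV is the special case of constant $\beta$ and attains it by (4.7).

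## VI. Discussion and Conclusions

We have computed the effect of super-Hubble scalar modes on the local Friedmann equation without expanding in their amplitude. With the density as the clock and a sharp physical cutoff, the volume average has the signs found by Brandenberger and Lam: the curvature is positive and the shift of $\Lambda$ is negative. Since (4.5) depends on time only through $\ell$, the shift also tracks $H^2$ whenever $\ell\gg1$, both during and after inflation.

The tracking fraction is not of order one, however. For $P=2.1\times10^{-9}$ it is $-3.5\times10^{-10}\sigma^2$, with a scatter of $1.5\times10^{-5}\sigma^2$ between observers. A longer period of inflation increases neither number. Adiabatic infrared modes therefore do not relax the cosmological constant at this order in gradients.

The curvature problem raised in [6] and sharpened in [7] is absent for the same reason. Take one field, with $\sigma\le1$, $P_*=2.1\times10^{-9}$ and $F_*\le10^{-6}$. For $p=50$, Eq. (5.8) gives $\|\Omega\|_{50}<27\sqrt{P_*}$. Markov's inequality then yields

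$$
\mathrm{Prob}\left(|\Omega|>3\times10^{-3}\right)<10^{-19} \tag{6.1}
$$

among the patches which reach $y_*$. This holds for every potential obeying (5.2) and for any duration of inflation, including an eternal phase. The linear estimate of [12] thus survives in a regime where $\langle\zeta^2\rangle$ is arbitrarily large.

Our analysis does not include tensor modes, sub-Hubble modes or higher orders in gradients. Section V takes the Langevin equation and the $\delta N$ relation as given, rather than deriving them from quantum gravity. The sign of the mean has been established only for the sharp window, whereas (3.4) and (4.9) also cover smooth ones. Finally, we have not addressed the expansion rate read from a spectator clock carrying entropy fluctuations, on which the scenarios of [5, 9, 10] rely. The physical cutoff (3.1) can be defined in that setting as well.
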